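\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact mean-field paramagnetic boundary of the axial Ising model of $AT_2X_2$ compounds near the period-3 resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The molecular-field free energy of the axial $J_1$--$J_2$--$J_3$ Ising model in a magnetic field is minimized over all layered structures, without truncation, for $J_2/J_1$ sufficiently close to $\frac12$. For $J_2/J_1<\frac12$ it is proved that, at every temperature and field, the paramagnet is stable exactly when it is stable against infinitesimal and against period-3 distortions. The N\'eel line then terminates at a critical end point. For $J_2/J_1>\frac12$ this criterion is proved to fail in a narrow range of fields. Where the phases meet, the leading free energy is obtained in terms of elliptic integrals, and it differs from the single-harmonic result.
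\end{abstract}
\maketitle

Several tetragonal $AT_2X_2$ compounds order in ferromagnetic planes with moments along the $c$ axis. In $UPd_2Si_2$, cooling from the paramagnetic ($P$) phase gives an incommensurate ($IC$) stacking with wave number near $0.73\pi$, and then the period-2 state $\av{1}$. A field induces the period-3 state $\av{12}$~\cite{collins,honma}. Plumer~\cite{plumer} reproduced this diagram with the axial next-nearest-neighbor Ising (ANNNI) model~\cite{bak} and a third-neighbor coupling, by comparing three single-harmonic states in a sixth-order Landau expansion. His $IC$--$P$ and $\av{12}$--$IC$ lines merge at a finite field. Such a comparison cannot exclude other structures or decide how the lines really meet. The same is true of the local expansion which gives tricritical points for the ANNNI model in a field~\cite{yokoi}. Threefold lock-in and its multicritical points have also been studied in continuum theories~\cite{mcmillan,schaub}, and recently in helical magnets~\cite{bolokhova}. Global minimizers have been characterized for reflection-positive long-range interactions~\cite{gll}. I know of no proof that locates the paramagnetic boundary of the present model through the merging region.

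In this work that boundary is found, with no restriction on the structure, when the ordering wave number is near $\frac23\pi$. Away from the zero-field N\'eel point only periods 1 and 3 occur (Result A). Near the merging point a whole family of anharmonic structures is degenerate at leading order, and the lattice lifts the degeneracy at the next order. If the wave number exceeds $\frac23\pi$, as it does in $UPd_2Si_2$, the lines meet at a critical end point (Result B). The free energy and lock-in line there are given by Result C. If the wave number is below $\frac23\pi$, the diagram has a different form (Result D).

The Hamiltonian is that of Ref.~\cite{plumer}, with in-plane exchange $J_0>0$ and interplane exchanges $J_1,J_2,J_3$. For a periodic sequence $s_n$ of layer magnetizations, the molecular-field free energy per site is
\begin{equation}
F(s)=\av{TI(s_n)-Hs_n}-\tfrac12\av{s_n(Js)_n},
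\end{equation}
where brackets denote the average over $n$, and $J$ is the convolution with Fourier transform
\begin{equation}
J_q=4J_0+2[J_1\cos q+J_2\cos2q+J_3\cos3q].
\end{equation}
The derivative $I'$ is the inverse of the Brillouin function $\cB$, for any angular momentum $\frac12\le j\le\infty$. The standard facts used below are that $I$ is even and analytic on $(-1,1)$, that $I''>0$, that $I'''>0$ on $(0,1)$, that $I''''(0)>0$, and that $\cB'(y)\le y^{-2}$. A state is called {\it stable} if it attains the infimum of $F$ over sequences of all periods. This infimum includes incommensurate structures as limits. A {\it minimizer} means a minimizer of $F$ at a fixed period, which may be taken to be a multiple of 6.

It is convenient to introduce
\begin{equation}
a=-\tfrac13(J_1+J_2),\qquad b=\tfrac13(2J_2-J_1),\qquad M=a+3J_3 .
\end{equation}
The constants $a,J_0,J_3>0$ and $j$ are fixed, and $b$ is small. Thus $b>0$ means $J_2/J_1<\frac12$. Let $(Ss)_n=s_{n-1}+s_n+s_{n+1}$, with symbol $S=1+2\cos q$, and put $J_c=J_{2\pi/3}$, $J_N=\max_qJ_q$ and $T_0=J_c/I''(0)$. Then
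\begin{equation}
J_c-J_q=aS^2+bS(3-S)+J_3S^2(3-S).\label{symbol}
\end{equation}
Let ${\bf s}_n$ be the triple formed by $s_n,s_{n+1},s_{n+2}$, with $s_k$ placed in position $k$ modulo 3, and let $d_n=s_{n+3}-s_n$. Equation (\ref{symbol}) gives
\begin{align}
F&=\av{\Phi({\bf s}_n)}+\tfrac12J_3\av{d_n^2}+b\Lambda,
&\Lambda&=\tfrac12\av{d_n(s_{n+2}-s_{n+1})},\label{split}\\
\Phi({\bf s})&=\tfrac13\sum_k\phi(s^k)+\tfrac12a\Big(\sum_ks^k\Big)^2,
&\phi(s)&=TI(s)-\tfrac12J_cs^2-Hs.
\end{align}
Here $\Phi$ is a three-sublattice free energy of Mekata's type~\cite{mekata}. It does not depend on $b$.

Take $H\ge0$, and let $P$ be the best uniform state, $s_n=m\ge0$. Two conditions are clearly necessary for its stability:
\begin{equation}
\text{(i)}\quad TI''(m)\ge J_N,\qquad\qquad
\text{(ii)}\quad\Phi(m,m,m)=\min\Phi .
\end{equation}
Equality in (i) defines the N\'eel line. In what follows, $c$ and $C$ are positive constants independent of $b$ and of the period.

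\medskip
{\bf Result A.} {\it For each neighborhood $\cN$ of $(T,H)=(T_0,0)$ there is a $b_0>0$ such that, for $|b|\le b_0$ and all $T>0$, $H\ge0$ outside $\cN$, the stable states are exactly the sequences of period 1 or 3 which minimize $\Phi$.}
\medskip

The proof uses a Peierls-type bound~\cite{slawny}, which rests on two properties of $\Phi$. The first is that $\Phi$ has finitely many critical points. With $y_k=I'(s^k)$, these solve
\begin{equation}
Ty_k-J_c\cB(y_k)=t,\qquad t=H-3a\sum_ks^k .\label{crit}
\end{equation}
The uniform solutions are finite in number by analyticity. Other solutions require the first equation to have several real roots. These form branches $y_-\le y_0\le y_+$ on an interval $|t|\le t_1$, analytic except for square-root branch points. The branches $y_-,y_0$ join at $t_1$, and $y_0,y_+$ join at $-t_1$. If there were infinitely many solutions, the second equation would hold identically in $t$ for some choice of branches. The square roots cancel at both ends only if each branch is used once. Then $g(t)=T(y_-+y_0+y_+)-t-J_c$ is affine in $t$.

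Continue this identity along $t>t_1$, passing around any algebraic branch points. No root escapes to infinity at finite $t$, because $\cB$ is bounded for $|\re y|\ge1$ and on a sequence of horizontal lines with $\im y\to\pm\infty$. No root lies on the imaginary axis when $t\ne0$, so $\re y_-$ and $\re y_0$ remain negative. As $t\to\infty$, Eq.~(\ref{crit}) gives $\re\cB\to-\infty$ at these two roots, and hence their real parts tend to zero. Also $Ty_+-t-J_c=J_c[\cB(y_+)-1]$ is negative and tends to zero. Thus $g$ is negative and tends to zero, which is impossible for an affine function.

The second property is that the Hessian of $\Phi$ has rank at least two at every minimum, unless $(T,H)=(T_0,0)$. Its $2\times2$ minors include $\pm\frac13a\phi''(s^k)$, so a lower rank requires all $\phi''(s^k)=0$. Now $\phi''$ has at most two zeros, and $\phi'$ takes different values at them. All $s^k$ are therefore equal. Minimality in the direction $(2,-1,-1)$ then forces $I'''(s^k)=0$, so that $s^k=0$, $T=T_0$ and $H=0$.

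By these two properties and the splitting lemma, there is a finite union $\Gamma$ of disjoint smooth arcs such that
\begin{equation}
\Phi({\bf s})-\min\Phi\ge c\,{\rm dist}({\bf s},\Gamma)^2,\label{peierls}
\end{equation}
locally uniformly in $(T,H)\ne(T_0,0)$. The quantity $\Lambda$ is the average of $\alpha({\bf s}_n)\cdot({\bf s}_{n+1}-{\bf s}_n)$, where $\alpha_k=\frac12(s^{k+2}-s^{k+1})$. Choose a smooth $V$ with $\nabla V=\alpha$ on $\Gamma$, by integrating $\alpha$ along each arc and extending linearly in the normal directions. Subtracting $\av{V({\bf s}_{n+1})-V({\bf s}_n)}=0$ gives
\begin{equation}
|\Lambda|\le C\av{{\rm dist}({\bf s}_n,\Gamma)^2+d_n^2}.\label{lif}
\end{equation}
For small $b$, it follows that $F-\min\Phi\ge\frac12\av{\Phi-\min\Phi}+\frac14J_3\av{d_n^2}$. This proves the result on compact sets of parameters.

For $T\ge2T_0$ and small $b$, $F$ is strictly convex and the result is immediate. There remain small $T$, and large $H$ with $T\le2T_0$. Each $s_n$ in a minimizer minimizes $TI(s)-2J_0s^2-h_ns$, where $|h_n-H|\le C$. Hence $|s_n|\ge\cB(y_*)\ge\frac12$, with $Ty_*=2J_0$ in the first case and $Ty_*=H/2$ in the second. On this range $TI''\ge Ty_*^2\ge J_c+1$. So $\Phi$ is uniformly convex on each of the eight separated boxes in which ${\bf s}_n$ can lie. Equations (\ref{peierls}) and (\ref{lif}) hold there with uniform constants, $\Gamma$ being the set of the eight box minima. This completes the proof.

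When (ii) holds, any other minimum of $\Phi$ is a $\av{12}$ state, meaning that two sublattices are equal and the third is smaller. To see this, write its excess free energy as
\[
\tfrac13\sum_kD(u_k)+\tfrac12a\Big(\sum_ku_k\Big)^2=0,\qquad D(u)=\phi(m+u)-\phi(m)-\phi'(m)u .
\]
The function $D$ is positive and strictly convex for $u>0$, so some $u_k$ is negative. Suppose that $u_1,u_2<0$. If $u_3\le0$, split the triple into $(u_1,0,0)$ and $(0,u_2,u_3)$. If $u_3>0$, split it into $(u_1,0,\beta u_3)$ and $(0,u_2,(1-\beta)u_3)$, with $\beta=u_1/(u_1+u_2)$. In either case the two excess free energies have a negative sum, contrary to (ii). Exactly one $u_k$ is thus negative, and the other two are equal by convexity.

Consider now a small neighborhood $\cN$, with $b\ne0$. The cubic (\ref{symbol}) has its minimum at $S=-\mu$, and
\begin{equation}
J_N-J_q=M_\mu(S+\mu)^2(1-\theta S),\qquad \mu=\frac{3b}{2M}+O(b^2),\qquad \theta=\frac{J_3}{M_\mu},
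\end{equation}
with $M_\mu=M+O(b)$. Since $a>0$, we have $1-\theta S\ge c$. Define
\begin{gather}
B=\tfrac16TI''''(m),\qquad\kappa=|\mu|\sqrt{\frac{2M_\mu}{3B}},\qquad\tau=\frac{a|\mu|}{3M},\qquad\varsigma={\rm sgn}\,b,\nonumber\\
r=\frac{TI''(m)-J_N}{\tau M_\mu\mu^2},\qquad h=\frac{\kappa TI'''(m)}{6M_\mu\mu^2},\qquad\delta=\frac{h^2-1}{\tau}.\label{scaled}
\end{gather}
The variable $r$ measures the distance from the N\'eel line, and $\delta$ the distance along it from the merging region. With $s=m-\kappa v$ and $\sigma=Sv$, one has exactly $F(s)-F(m)=M_\mu\mu^2\kappa^2\cF(v)$, where
\begin{equation}
\cF=\tfrac12\av{(v+\sigma/\mu)(1-\theta S)(v+\sigma/\mu)}+\av{\tfrac12\tau rv^2-hv^3+\tfrac16v^4+\mu^2W(v)}.\label{red}
\end{equation}
The term $W(v)=O(v^5)$ contains all higher orders of the entropy. If $m\le C|\mu|$, it is bounded with its derivatives on bounded sets, because $I^{(5)}(m)=O(m)$. Testing (ii) with the distortion $-cm(2,-1,-1)$ gives
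\begin{equation}
m^2\le C[TI''(m)-J_c]=CM_\mu\mu^2(1+\tau r).\label{mbound}
\end{equation}
Hence (ii) implies $m\le C|\mu|$ whenever $r$ is bounded.

For bounded $r$ and $m\le C|\mu|$, every periodic stationary state satisfies
\begin{equation}
|v_n|\le C.\label{sup}
\end{equation}
Indeed, with $u=s-m$ and $K=J_N-J$, stationarity reads
\[
Ku+T[I'(m+u)-I'(m)-I''(0)u]=[J_N-TI''(0)]u .
\]
The coefficient on the right is at most $C\mu^2$. Since $I''(s)-I''(0)\ge cs^2$, the product of $u$ with the bracket on the left is at least $cu^4$. Multiply by $\chi_n^2u_n$, where $\chi_n=\exp(-|\mu||n-n_0|)$, and sum over all $n$. The sums $\sum\chi^2uKu$ and $\sum\chi uK(\chi u)$ differ by $\frac12\sum K_{nn'}(\chi_n-\chi_{n'})^2u_nu_{n'}$, which is $O(\mu^2)\sum\chi^2u^2$. Therefore
\[
\sum\chi u(K+\mu^2)(\chi u)\le\sum\chi^2(C\mu^2u^2-cu^4)\le C|\mu|^3 .
\]
As $\int dq/(K_q+\mu^2)\le C/|\mu|$, the Schwarz inequality gives $u_{n_0}^2\le C\mu^2$, which is (\ref{sup}).

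The degeneracy at the merging point is seen by putting $v_n=2\re[\omega^nA(n\mu/\sqrt3)]$, with $\omega=\exp(2\pi i/3)$ and $h=1$. To leading order, (\ref{red}) becomes a functional of McMillan's type~\cite{mcmillan}, with density
\begin{equation}
|A'-iA|^2-2\re A^3+|A|^4=|A'-X(A)|^2-\tfrac23(\im A^3)',\qquad X(A)=i(A-\bar A^2).
\end{equation}
This completion of the square is Bogomolny's device, familiar from Wess-Zumino domain walls~\cite{bogo}. All bounded orbits of the vector field $X$ have zero energy density. The task is to compute the splitting of these orbits on the lattice, with errors that vanish at the competing states.

Some properties of $X$ are needed. For complex $\xi$, write $\rho=|\xi|^2$ and $\xi^3=Z+iY$. Along the flow,
\begin{equation}
\dot\rho=-2Y,\qquad\dot Z=-3Y,\qquad\dot Y=3(Z-\rho^2),\label{flow}
\end{equation}
and $|X|^2=\rho-2Z+\rho^2$. The zeros of $X$ are a center at $0$ and saddles at $1,\omega,\omega^2$, all nondegenerate. The quantity
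\begin{equation}
e=1-3\rho+2Z=l_0l_1l_2,\qquad l_k=1+2\re(\omega^k\xi),
\end{equation}
is conserved. The triangle $l_k\ge0$ has the saddles as vertices. Its interior consists of the origin and one closed orbit for each $0<e<1$.

Write $f\simeq\tilde f$ if $f-\tilde f=X\cdot\nabla V_0+V_1(\omega\xi)-V_1(\xi)$, with polynomials $V_0,V_1=O(|\xi|^3)$. The choices $V_0=Y$ and $V_0=\rho Y$ give
\begin{equation}
Z\simeq\rho^2,\qquad\rho Z\simeq\rho^3+\tfrac23Y^2 .\label{rel}
\end{equation}
The splitting will be governed by
\begin{equation}
f_0=r\rho-\delta\rho^2+2\varsigma(\rho^2-\rho Z).
\end{equation}
From (\ref{rel}) one obtains $1-\rho\simeq2|X|^2+e$, $1-\rho^2\simeq3|X|^2+e$ and $2(\rho^2-\rho Z)\simeq|X|^2-e\rho$. This yields three useful forms:
\begin{align}
f_0&\simeq2\rho|X|^2+\tfrac43Y^2&&(\varsigma=1,\ r=\delta=0),\label{f1}\\
f_0&\simeq-(\delta+2)\rho^2+2\rho^3+\tfrac43Y^2&&(\varsigma=-1,\ r=0),\label{f2}\\
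f_0&\simeq r-\delta+(3\delta-2r+\varsigma)|X|^2+e(\delta-r-\varsigma\rho)&&(\text{in general}).\label{f3}
\end{align}

Let $r$ and $\delta$ be bounded, and regard $r$, $h$ and $W$ in (\ref{red}) as independent. Among the states $v_n=2\re(A\omega^n)+\sigma/3$ with constant $A$ and $\sigma$, the implicit function theorem gives a stationary point $v^*$ with real $A=\lambda=1+O(\mu)$ and $\sigma=O(\mu^2)$. This is the $\av{12}$ state. Replace $\cF(v)$ by $\lambda^{-2}\cF(\lambda v)$, so that $v^*$ has $A=1$. The cubic and quartic coefficients become $\lambda h$ and $\lambda^2/6$. Define $\hat\delta$ by
\begin{equation}
\cF(v^*)=\tau(r-\hat\delta).\label{dhat}
\end{equation}
Substitution shows that $\hat\delta=\delta+O(\mu)$.

For a general sequence, put $(x,y,z)=(v_{n-1},v_n,v_{n+1})$ and
\begin{gather}
\xi_n=\tfrac13(\omega x+y+\bar\omega z),\qquad p=\tfrac13(y^2+2xz),\nonumber\\
w^0=\sigma/\mu+y-p=\sigma/\mu+2\im X(\xi_n)+\sigma/3-\sigma^2/9,\qquad w=w^0-\mu\nu\,xyz .\label{wdef}
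\end{gather}
At $v^*$ one has $\xi_n=\omega^n$, while $\sigma=O(\mu^2)$ and $xyz\approx2$ do not depend on $n$. A bounded constant $\nu$ can therefore be chosen so that $w=0$ at $v^*$. Functions of $\xi$ inside brackets are evaluated at $\xi_n$.

\medskip
{\bf Basic estimate.} {\it Let $f\simeq f_0$, where $f_0$ is taken with $\hat\delta$ in place of $\delta$, and $f$ is invariant under $\xi\to\omega\xi$. For small $\mu$, every periodic sequence obeying (\ref{sup}) satisfies
\begin{equation}
\Big|\cF-\tfrac12\av{w(1-\theta S)w}-\tau\av f\Big|\le C|\mu|^{1/2}\big(\av{w^2}+\tau\av\Omega\big),\label{basic}
\end{equation}
with $\Omega=(\rho+|r|)\rho$. If $\nabla f(1)=0$, one may take $\Omega=(\rho+|r|)|X|^2$. The constant is uniform when $r$, $\delta$ and the polynomials $V_0,V_1$ range over bounded sets.}
\medskip

The proof starts from four exact identities. With $E=x^2+y^2+z^2-xy-yz-zx=9\rho$,
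\begin{gather}
9\av{\sigma p}=\av{2\sigma^3-3y\sigma^2},\qquad\av{yp}=\av{y^3}-\tfrac29\av{\sigma E},\nonumber\\
9\av{p^2}-3\av{y^4}=2\av{\sigma^2[y^2-(x-z)^2]}-4\av{\sigma xyz},\label{ident}\\
3Sp=\sigma^2+2y(S-3)\sigma .\nonumber
\end{gather}
The first three are verified by expanding and identifying monomials which differ by a translation. The two sides equal, respectively,
\[
\av{3y^3+3y^2(x+z)+6xz\sigma},\qquad\tfrac13\av{y^3+2xyz},\qquad\av{4xy^2z+4x^2z^2-2y^4}.
\]
The fourth follows from $v_{n\pm2}=v_{n\mp1}+\sigma_{n\pm1}-\sigma_n$. Put $\eta=\sigma/\mu=p-y+w^0$. Inserting $v+\sigma/\mu=w^0+p$ in (\ref{red}) and using (\ref{ident}) gives
\begin{align}
\cF={}&\tfrac12\av{w^0(1-\theta S)w^0}-\tfrac16\mu\theta\av{(p+2w^0)[\sigma\eta+2y(S-3)\eta]}-\tfrac13\mu\av{y\eta^2}\nonumber\\
&-\tfrac29\mu\av{\eta(E-xyz)}+\tfrac19\mu\av{\sigma\eta[2\eta-y^2+(x-z)^2]}\nonumber\\
&+\tau r\av{\rho+\sigma^2/18}-(\lambda h-1)\av{y^3}+\tfrac16(\lambda^2-1)\av{y^4}+\mu^2\av W .\label{exact}
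\end{align}
Every term after the first has a coefficient $O(\mu)$. Apart from the term in $r$, each is at least cubic in $v$ and $w^0$.

Next change variables. Since $\mu w=\sigma+O(\mu)$, any fixed finite block of the $v_k$ is a smooth function of $\xi_n$ and finitely many $\mu w_k$, uniformly in $\mu$. At $\mu=0$ this change of variables is linear and invertible. Let $\Psi$ be the map $\xi_n\mapsto\xi_{n+1}$ obtained on setting $w=0$. It fixes $0$ and permutes $1,\omega,\omega^2$ exactly. The definition of $\xi_n$ gives $\xi_{n+1}=\omega\xi_n+\frac13\bar\omega(\sigma_{n+1}-\sigma_n)$. Three iterations, with $\sigma$ taken from (\ref{wdef}), yield
\begin{equation}
\xi_{n+3}-\xi_n=\sqrt3\,\mu X(\xi_n)+O(\mu^2|X(\xi_n)|)+O\Big(|\mu|\sum_{k=0}^3|w_{n+k}|\Big).\label{step}
\end{equation}
The first remainder contains the factor $|X|$ because $\Psi^3$ fixes all four zeros of $X$.

Expand (\ref{exact}) to first order in the $w_k$, and translate each linear term so that it contains $w_n$. The expression is at most quadratic in the explicit $w_k$, and otherwise depends smoothly on the bounded variables $\mu w_k$. Hence
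\begin{equation}
\cF=\tfrac12\av{w(1-\theta S)w}+\tau\av{U}+\mu\av{U_1w}+O(\mu)\av{w^2},\label{nf}
\end{equation}
where $U(\xi)$ and $U_1(\xi)$ are uniformly smooth, and
\[
U=r\rho+O(|\mu r|\rho+|\xi|^3),\qquad U_1=O(\rho+|r\xi|).
\]

Up to $O(\mu)$, $U$ is a polynomial. It is found by setting
\[
\sigma=0,\quad y=2\re\xi,\quad p=2\re\xi^2,\quad\eta=p-y,\quad S\eta=0,\quad xyz=2Z .
\]
The means over $\xi,\omega\xi,\omega^2\xi$ are $-2(\rho^2-\rho Z)$ for $py\eta$, and $2(Z-2\rho^2+\rho Z)$ for $y\eta^2$. They are $0$, $2Z$ and $6\rho^2$ for $\eta(E-xyz)$, $y^3$ and $y^4$. With $Z\simeq\rho^2$, the terms linear in $\lambda-1$ cancel. Up to $O(\mu^2)$, $\tau U$ is then equivalent to
\[
\tau r\rho-2(h-1)\rho^2+2\mu(\tfrac13-\theta)(\rho^2-\rho Z).
\]
This is $\tau f_0+O(\mu^2)$, since $\mu(\frac13-\theta)=\varsigma\tau+O(\mu^2)$.

The equivalence is realized on the lattice by adding telescoping terms, as in the method of effective potentials~\cite{griffiths}. For smooth $V_0,V_1=O(|\xi|^3)$, add to $\cF$ the vanishing quantity
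\begin{equation}
\tau\Big\langle\frac{V_0(\xi_{n+3})-V_0(\xi_n)}{\sqrt3\,\mu}+V_1(\xi_{n+1})-V_1(\xi_n)\Big\rangle .\label{cob}
\end{equation}
This preserves the form (\ref{nf}) and the bounds on $U$ and $U_1$. It changes $U$ by
\begin{equation}
\frac{V_0\circ\Psi^3-V_0}{\sqrt3\,\mu}+V_1\circ\Psi-V_1=X\cdot\nabla V_0+V_1(\omega\xi)-V_1(\xi)+O(\mu).\label{change}
\end{equation}
One can thus arrange that $U=f+\mu f_1$, with $f_1$ uniformly smooth. By (\ref{dhat}), the values of $f_1$ at the three saddles sum to zero.

A second addition of the form (\ref{cob}) removes the cubic Taylor term of $f_1$ at $0$, together with its values and gradients at the saddles. These data, with the values summing to zero, form a finite-dimensional space. The left side of (\ref{change}) has its data in this space for every $\mu$. At $\mu=0$ all data are attained, using functions localized near the four points:
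\begin{itemize}
\item $V_1$ supplies any three values with zero sum.
\item $V_0$ supplies any gradients, because the saddles are nondegenerate.
\item $V_0$ supplies any cubic term, because $X\cdot\nabla$ multiplies $\xi^k\bar\xi^{3-k}$ by $i(2k-3)\ne0$ at leading order.
\end{itemize}
Surjectivity persists for small $\mu$, with a bounded right inverse. The required $V_0,V_1$ are therefore $O(\mu)$, and $f_1$ remains uniformly smooth. After this step, $|f_1|\le C(\rho+|r|)|X|^2$.

Finally, suppose that $\nabla f(1)=0$, so that $\nabla U=0$ at the saddles. Stationarity of $v^*$ in (\ref{nf}) gives $\av{U_1(\omega^n)\,dw_n}=0$ for every period-3 variation. By (\ref{wdef}), the zero-mean part of $dw$ is $2\im dX$, and its mean is $[\mu^{-1}+O(1)]d\sigma+O(\mu\,d\xi)$. So $dw$ is an arbitrary period-3 sequence, and $U_1$ vanishes at the saddles. In both cases of the statement we now have $|f_1|+U_1^2\le C\Omega$. The inequality $|\mu U_1w|\le|\mu|^{1/2}w^2+|\mu|^{3/2}U_1^2$ completes the proof of (\ref{basic}).

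The paramagnetic boundary for $J_2/J_1<\frac12$ follows from this estimate and two convexity arguments.

\medskip
{\bf Result B.} {\it For all sufficiently small $b>0$, and all $T>0$ and $H\ge0$, $P$ is stable if and only if (i) and (ii) hold. The only states that can be stable together with $P$ are $\av{12}$ states. The N\'eel line bounds the $P$ phase exactly on an arc $0\le H\le H_E$, and the transition is continuous for $H<H_E$. The rest of the boundary, including the end of this arc, is a line of first-order $P$--$\av{12}$ coexistence. To leading order in $b$, the critical end point lies at
\begin{equation}
H_E=\frac{27}{2}\,ab\sqrt{\frac{3}{2MB}},\qquad T_N-T_E=\frac{81\,b^2}{8MI''(0)},\label{cep}
\end{equation}
where $T_N=J_N/I''(0)$.}
\medskip

Start on the N\'eel line $r=0$ in $\cN$, and assume (ii). Equations (\ref{mbound}) and (\ref{sup}) apply. Keeping $W$ fixed, let $h_*=1+O(\mu^2)$ be the value of $h$ at which $\hat\delta=0$. The choice (\ref{f1}) in (\ref{basic}) gives
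\begin{equation}
\cF_{h_*}\ge c\av{w^2}+c\tau\av{\rho|X|^2}.
\end{equation}
The right side vanishes only at $v=0$ and at translates of $v^*$. Since $\av{v^{*3}}>0$, condition (ii) forces $h\le h_*$. The functional (\ref{red}) is affine in $h$, and at $h=0$ it is at least $\frac17\av{v^4}$ on sequences obeying (\ref{sup}). Hence
\begin{equation}
\cF_h\ge\frac h{h_*}\cF_{h_*}+\frac17\Big(1-\frac h{h_*}\Big)\av{v^4}\ge0.\label{hconv}
\end{equation}
Thus $P$ is stable. For $h<h_*$, (\ref{hconv}) also shows that $\av{v^4}\to0$ for minimizers as the N\'eel line is approached, uniformly in the period. The transition there is continuous.

Now let $(T,H)\in\cN$ be any point satisfying (i) and (ii). Increase $b$, at fixed $a$, $J_0$ and $J_3$, to the value $b'$ at which (i) is an equality. This value is small if $\cN$ is small, because $J_N-J_c=M_\mu\mu^2$. Neither $m$ nor (ii) changes, so $P$ is stable at $b'$. By (\ref{split}) it is also stable at $b=0$, where all stable states have period 1 or 3. As $F$ is affine in $b$, $P$ is stable at the original value, and any other stable state has period 3.

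Outside $\cN$, Result A shows that (ii) alone is sufficient. There (ii) implies (i) at $b_0$, and hence implies strict inequality in (i) for $b<b_0$. Whenever (i) holds, $P$ is a nondegenerate local minimum of $\Phi$. Condition (ii) can therefore cease to hold only through coexistence with another minimum, which was shown above to be a $\av{12}$ state. Along the N\'eel line with $m\le C\mu$, the derivative of $h\approx2m/3\kappa$ with respect to $m$ is of order $1/\mu$, while that of $h_*$ is bounded. So $h=h_*$ at exactly one point. Equation (\ref{cep}) follows from $m\approx\frac32\kappa$, $H\approx9am$ and $TI''(m)\approx TI''(0)+3Bm^2$. This proves Result B.

The ordered states near the merging point are described by the orbits of $X$. By (\ref{flow}), $\dot\rho^2=\Pi(\rho)=4\rho^3-(3\rho-1+e)^2$. The time average of $\rho$ on the orbit $e$ is a ratio of complete elliptic integrals,
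\begin{equation}
R(e)=\int_{\rho_1}^{\rho_2}\frac{\rho\,d\rho}{\sqrt\Pi}\bigg/\int_{\rho_1}^{\rho_2}\frac{d\rho}{\sqrt\Pi},
\end{equation}
where $\rho_1,\rho_2$ are the two smaller roots of $\Pi$. It extends continuously to $R(1)=0$ and $R(0)=1$. By (\ref{rel}), the time average of $f_0$ is
\begin{equation}
G(e)=(r+\varsigma-\varsigma e)R(e)-\tfrac12(\delta+\varsigma)[3R(e)-1+e].\label{G}
\end{equation}
The end $e=1$ represents $P$, with $G=0$, and the end $e=0$ represents $\av{12}$, with $G=r-\delta$. Near these ends,
\begin{align}
G(e)&=rR+(2\varsigma-\delta)R^2+o(R^2)&&(e\to1),\label{G1}\\
G(e)&=r-\delta+(3\delta-2r+\varsigma)\overline{|X|^2}+O(e)&&(e\to0).\label{G0}
\end{align}
The time average $\overline{|X|^2}$ is at least $c/|\ln e|$, since the period grows only logarithmically near the saddles. It therefore dominates the $O(e)$ term.

\medskip
{\bf Result C.} {\it As $b\to0$ with either sign, uniformly for bounded $r$ and $\delta$,
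\begin{equation}
\inf F-F(m)=\frac{2aM|\mu|^5}{9B}\Big[\min_{0\le e\le1}G(e)+o(1)\Big].\label{limit}
\end{equation}
Fix $\gamma>0$ and let $|b|$ be small. Then $\av{12}$ is stable if $3\delta-2r+\varsigma\ge\gamma$ and $\delta-r\ge\max(\varsigma,0)+\gamma$. It is not stable if $3\delta-2r+\varsigma\le-\gamma$.}
\medskip

For the upper bound in (\ref{limit}), take a closed orbit $A(t)$ and set $v_n=2\re[\omega^nA(n\Delta)]$. Choose $\Delta=\mu/\sqrt3+O(\mu^2)$ so that $v$ is periodic. Then $\sigma_n=-2\mu\im X(\omega^nA)+O(\mu^2)$, so $w=O(\mu)$. Equation (\ref{basic}) gives $\cF/\tau\to G(e)$.

For the lower bound, excursions outside the triangle must be controlled. Let $l^-=\max(-l,0)$ and $\ell^2=\sum_k(l_k^-)^2$. With $\xi=\xi'+i\xi''$, the flow gives $\dot l_0=-2\xi''l_0$ and $\dot\xi''=\xi'-\xi'^2+\xi''^2$. Consequently
\[
X\cdot\nabla[-\xi''(l_0^-)^2]=(l_0^-)^2(3\xi''^2+\xi'^2-\xi')\ge\tfrac34(l_0^-)^2 .
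\]
Let $V$ be the sum of $-\xi''(l_0^-)^2$ and its two rotated copies. Its gradient is Lipschitz and is $O(\ell)$. Inserting (\ref{step}) in $\av{V(\xi_{n+3})-V(\xi_n)}=0$ gives
\begin{equation}
\av{\ell^2}\le C\av{w^2}+C|\mu|\av{|X|^2}.\label{out}
\end{equation}

A minimizer has $\cF\le0$, so (\ref{basic}) gives $\av{w^2}\le C|\mu|\av\rho$. Equation (\ref{out}), and the same telescoping for an arbitrary smooth $V$ with $\nabla V(0)=0$, then give
\begin{equation}
\av{\ell^2}=O(\mu)\av\rho,\qquad\av{X\cdot\nabla V}=O(|\mu|^{1/2})\av\rho .\label{inv}
\end{equation}
Any limit of the distributions of $\xi_n$ is thus supported in the triangle and invariant under the flow. It is a mixture of time averages on closed orbits and point masses at zeros of $X$. Its mean of $f_0$ is at least $\min G$, which proves (\ref{limit}).

For the stability of $\av{12}$, use the form (\ref{f3}), whose gradient vanishes at the saddles. If $\hat\delta-r\ge\max(\varsigma,0)$, its last term is nonnegative in the triangle. Outside the triangle $|e|\le C\ell|X|$, because one $l_k$ is negative and the product of the other two vanishes at all three saddles. By (\ref{out}),
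\[
\tau\av{\ell|X|}\le\tau\av{|\mu|^{1/2}|X|^2+|\mu|^{-1/2}\ell^2}\le C|\mu|^{1/2}\big(\av{w^2}+\tau\av{|X|^2}\big).
\]
Equation (\ref{basic}) therefore gives, for small $\mu$,
\begin{equation}
\cF\ge\cF(v^*)\quad\text{if}\quad\hat\delta-r\ge\max(\varsigma,0)\quad\text{and}\quad3\hat\delta-2r+\varsigma\ge\gamma/2.\label{lock}
\end{equation}
The last assertion of Result C follows from (\ref{G0}) and (\ref{limit}).

These results may be compared with the single-harmonic approximation. For a nonresonant sinusoid the cubic Umklapp term averages to zero, so the gain in $\cF$ is only $O(\tau^2)$. That approximation replaces $\min G$ by $\min(0,r-\delta)$, and puts the $IC$--$\av{12}$ boundary at $\delta=r$. By (\ref{G1}), the true gain for $r<0$ is of order $\tau$, larger by a factor of order $1/|b|$. In the range $\delta-r>\max(\varsigma,0)$, the true lock-in line tends to $3\delta-2r+\varsigma=0$.

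It remains to treat $J_2/J_1>\frac12$, where $\varsigma=-1$. Let $r_*(\delta)$ be the least $r$ for which $G\ge0$ on $[0,1]$. Equations (\ref{G1}) and (\ref{G0}) show that $r_*\ge\max(0,\delta)$, with strict inequality for $-2<\delta<1$. The forms (\ref{f2}) and (\ref{f3}) give equality elsewhere. Thus
\begin{equation}
r_*=0\ \ (\delta\le-2),\qquad r_*>\max(0,\delta)\ \ (-2<\delta<1),\qquad r_*=\delta\ \ (\delta\ge1).\label{rstar}
\end{equation}

\medskip
{\bf Result D.} {\it Fix $\gamma>0$, and let $b<0$ be sufficiently close to zero. Outside the window $0\le r\le1+\gamma$, $-2-\gamma\le\delta\le1+2\gamma$ near the merging point, $P$ is stable if and only if (i) and (ii) hold. Inside the window, $P$ is stable for $r\ge r_*(\delta)+\gamma$ and is not stable for $r\le r_*(\delta)-\gamma$. Conditions (i) and (ii) already hold there for $r\ge\max(0,\delta)+\gamma$. In particular, they are not sufficient.}
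\medskip

By Result A, only $\cN$ need be considered. Assume (i) and (ii). At $r=\hat\delta=1+\gamma$, Eq.~(\ref{lock}) gives $\cF\ge0$. As in (\ref{hconv}), this extends to every $h$ allowed by (ii) at that value of $r$. If $r>1+\gamma$, increase $|b|$ until $r=1+\gamma$, and use linearity in $b$ as before. At $r=0$ and $\delta=-2-\gamma$, Eqs.~(\ref{f2}) and (\ref{basic}) give $\cF\ge0$. This extends to smaller $h$ by convexity, and to larger $r$ by monotonicity. Points with $0\le r\le1+\gamma$ and $\delta>1+2\gamma$ violate (ii), by (\ref{dhat}) and monotonicity in $h$. The first assertion follows.

Instability for $r\le r_*-\gamma$ follows from (\ref{limit}). Suppose next that $r\ge r_*+\gamma$, and that minimizers with $\cF<0$ exist along a sequence $b\to0$. They have $\av\rho>0$. Divide the distribution of $\xi_n$ by $\av\rho$, and pass to a subsequence on which it converges away from the origin, with $r$ and $\delta$ converging as well. By (\ref{inv}), the limit $\pi_0$ is an invariant measure on the punctured triangle, with $\int\rho\,d\pi_0\le1$. Since $f_0/\rho\to r$ at the origin, and $G\ge(r-r_*)R$,
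\[
\lim\frac{\av{f_0}}{\av\rho}=\int f_0\,d\pi_0+r\Big(1-\int\rho\,d\pi_0\Big)\ge r-r_*\ge\gamma .
\]
Equation (\ref{basic}) then gives $\cF>0$, a contradiction.

Lastly, for a period-3 sequence (\ref{step}) gives $\av{|X|^2}\le C\av{w^2}$. If $r-\delta\ge\gamma$, then $f_0$ is positive at the saddles, so $f_0\ge c\rho-C|X|^2$. Equation (\ref{basic}) shows that $\cF\ge0$ for period-3 stationary states, which is (ii). This proves Result D.

For $-2<\delta<1$ and $r=r_*$, the function $G$ is positive at $e=0$ and for $e$ just below 1, and it vanishes at an intermediate value. In the limit $b\to0^-$, the paramagnet thus gives way discontinuously to an anharmonic modulated state. This segment of the boundary joins a tricritical point at $(r,\delta)=(0,-2)$ to the point $(1,1)$, where the lock-in line arrives. Its relative width in field is $\Delta H/H\approx\frac32\tau\approx3a|b|/4M^2$.

The assumption $J_3>0$ was used only to control $d_n$ in (\ref{split}). It can be dropped on any fixed range $T\ge T_1>0$. The difference of $\partial\Phi/\partial s^{n+1}$ between ${\bf s}_{n+1}$ and ${\bf s}_n$ is $ad_n$, and $|\nabla\Phi|^2\le C(\Phi-\min\Phi)$ on compact subsets of the open cube. Hence $\av{d_n^2}\le C\av{\Phi-\min\Phi}$ for minimizers at bounded $T$ and $H$. At large $H$ the same bound holds because only one box occurs. On $T\ge T_1$ the results therefore hold uniformly for $0\le J_3\le1$. This includes the ANNNI model proper, and parameters with $b>J_3$, for which $\av1$ lies below $\av{12}$ at $T=H=0$.

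In conclusion, the paramagnetic boundary of the untruncated mean-field model has been determined against all layered structures near $J_2/J_1=\frac12$. On the side relevant to $UPd_2Si_2$, the merging point of Ref.~\cite{plumer} is a critical end point, and the whole boundary is fixed exactly by a linear condition and a three-variable minimization. On the other side an additional segment intervenes, which a single-harmonic calculation misses. The allowed range of $b$ has not been made explicit, so the values $b=0.10$ and $0.13$ used in Ref.~\cite{plumer} are not shown to be covered. The discontinuity on the additional segment is established only as $b\to0^-$, and no claim is made on whether the modulated states lock to long periods.

\begin{thebibliography}{99}
\bibitem{collins} B. Shemirani {\it et al.}, Phys. Rev. B {\bf 47}, 8672 (1993); M. F. Collins {\it et al.}, {\it ibid.} {\bf 48}, 16500 (1993); T. Nakada {\it et al.}, arXiv:1202.0369.
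\bibitem{honma} T. Honma {\it et al.}, J. Phys. Soc. Jpn. {\bf 67}, 1017 (1998), which also gives an ANNNI-model analysis.
\bibitem{plumer} M. L. Plumer, {\it Mean-field phase diagrams of $AT_2X_2$ compounds}, arXiv:cond-mat/9406042.
\bibitem{bak} P. Bak and J. von Boehm, Phys. Rev. B {\bf 21}, 5297 (1980); W. Selke, Phys. Rep. {\bf 170}, 213 (1988).
\bibitem{yokoi} C. S. O. Yokoi, M. D. Coutinho-Filho, and S. R. Salinas, Phys. Rev. B {\bf 24}, 4047 (1981).
\bibitem{mcmillan} W. L. McMillan, Phys. Rev. B {\bf 14}, 1496 (1976); A. E. Jacobs and M. B. Walker, {\it ibid.} {\bf 21}, 4132 (1980).
\bibitem{schaub} B. Schaub and D. Mukamel, Phys. Rev. B {\bf 32}, 6385 (1985); M. Latkovi\'c and A. Bjeli\v s, {\it ibid.} {\bf 58}, 11273 (1998).
\bibitem{bolokhova} P. T. Bolokhova and A. V. Syromyatnikov, arXiv:2601.22343.
\bibitem{gll} A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Commun. Math. Phys. {\bf 286}, 163 (2009); arXiv:0905.3758.
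\bibitem{mekata} M. Mekata, J. Phys. Soc. Jpn. {\bf 42}, 76 (1977).
\bibitem{slawny} W. Holsztynski and J. Slawny, Commun. Math. Phys. {\bf 61}, 177 (1978).
\bibitem{bogo} E. B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976); P. Fendley, S. D. Mathur, C. Vafa, and N. P. Warner, Phys. Lett. B {\bf 243}, 257 (1990).
\bibitem{griffiths} R. B. Griffiths and W. Chou, Phys. Rev. Lett. {\bf 56}, 1929 (1986).
\end{thebibliography}
\end{document}
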